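\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\CI}{\mathcal I}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\CP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}

\title[Recurrence along almost all generalized Pythagorean equations]
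{Recurrence for arbitrary multiplicative actions along almost all
generalized Pythagorean equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the ergodic form of the partition regularity conjecture for
$ax^2+by^2=cz^2$ for every multiplicative action, on average over one
coefficient. Given an action, a set as in the conjecture, and $b\in\N$,
multiple recurrence holds for all three Rado triples $(a,b,c)$ once $a$ avoids
a set of logarithmic density zero. When $a+b=c$, this holds for every set $A$
of positive measure, with the optimal lower bound $\mu(A)^3-\e$. In particular,
each finite coloring of $\N$ has a nontrivial monochromatic solution of
$nx^2+y^2=(n+1)z^2$ for almost every $n$. The exceptional set depends on the
coloring, and we do not prove partition regularity of any individual equation.
\end{abstract}

\maketitle
\tableofcontents

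\section{Introduction and main results}

\subsection{Introduction}
An equation in $x,y,z$ is \emph{partition regular} if every finite coloring of
$\N$ admits a solution in distinct integers of one color. Rado~\cite{Rado}
showed that for $ax+by=cz$ this is decided by the following condition.

\begin{definition}
A triple $(a,b,c)\in\N^3$ is a \emph{Rado triple} if $c\in\{a,b,a+b\}$.
\end{definition}

The same answer is expected when the variables are squared. The next
conjecture contains the question of Erd\H os and Graham on Pythagorean triples,
as well as van der Waerden's theorem for three-term progressions of squares.

\begin{conjecture}\label{C:Rado}
For every Rado triple $(a,b,c)$, the equation
\begin{equation}\label{E:conic}
ax^2+by^2=cz^2
\end{equation}
is partition regular.
\end{conjecture}

Progress has come from relaxing the problem in several ways. Frantzikinakis and
Host~\cite{FH17}, and Frantzikinakis, Klurman, and Moreira~\cite{FKM1,FKM2},
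placed two of the three variables in one color class for many choices of
coefficients. For a general triple with $a+b=c$, even this is obtained in
\cite{FKM2} only conditionally. The Pythagorean equation was settled for two
colors by Heule, Kullmann, and Marek~\cite{HKM}, and again, analytically, by
Leng~\cite{Leng}. Its solutions in level sets of multiplicative functions were
studied by Azevedo and Moreira~\cite{AM}. Leng, McNamara, and Mountakis allowed
a fourth variable and solved $x^2+y^2w^2=z^2$ in multiplicatively dense sets
(see the introduction of \cite{Fra}).

\begin{definition}
A \emph{multiplicative action} $(X,\CX,\mu,T_n)$ is a measure-preserving action
of $(\Q_{>0},\times)$ on a probability space. For $A\in\CX$ and $x,y,z\in\N$ we
write
$$
\mu_A(x,y,z):=\mu(T_x^{-1}A\cap T_y^{-1}A\cap T_z^{-1}A).
$$
We call $A$ \emph{syndetic} if $X=\bigcup_{j=1}^kT_j^{-1}A$ for some $k\in\N$.
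\end{definition}

Frantzikinakis and Mountakis~\cite{FM} showed that Conjecture~\ref{C:Rado} is
equivalent to a recurrence statement.

\begin{conjecture}\label{C:Ergodic}
If $(a,b,c)$ is a Rado triple and $A$ is a syndetic set in a multiplicative
action, then $\mu_A(x,y,z)>0$ for some solution of \eqref{E:conic} in distinct
$x,y,z\in\N$.
\end{conjecture}

They proved it for all Rado triples when the action is pretentious, meaning that
its spectral measures live on pretentious multiplicative functions. Their
argument rests on concentration estimates for such functions, and these
estimates fail for general actions.

\subsection{Main results}
We remove all assumptions on the action, and pay for this by discarding a
negligible set of values of one coefficient. We say that a property holds for
\emph{almost every} $a\in\N$ if the set $E$ where it fails has logarithmic
density zero, that is, $\sum_{a\in E\cap[N]}1/a=o(\log N)$.

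\begin{theorem}\label{T:Main}
Let $(X,\CX,\mu,T_n)$ be a multiplicative action, let $\mu(A)>0$, and fix
$b\in\N$ and $\e>0$. For almost every $a\in\N$, each of the following equations
has a solution in distinct $x,y,z\in\N$ with the indicated property:
\begin{enumerate}[\upshape(i)]
\item $ax^2+by^2=(a+b)z^2$, with $\mu_A(x,y,z)\geq\mu(A)^3-\e$;
\item $ax^2+by^2=az^2$, with $\mu_A(x,y,z)>0$;
\item $ax^2+by^2=bz^2$, with $\mu_A(x,y,z)>0$, provided that $A$ is syndetic.
\end{enumerate}
\end{theorem}

Part (i) is the main case. Part (iii) is a short consequence of the polynomial
Szemer\'edi theorem, and is included so that all Rado triples are covered. The
first two parts hold uniformly in the action, and with solutions of size $O(a)$.

\begin{theorem}\label{T:Uniform}
For all $b\in\N$ and $\delta,\e\in(0,1)$ there is $C>0$ with the following
property. For every multiplicative action and every $A$ with $\mu(A)\geq\delta$,
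there is a set $E\subset\N$ with
\begin{equation}\label{E:small}
\sum_{a\in E,\ M\leq a\leq N}\frac1a\leq \e\log\frac NM+C
\qquad\text{for all integers }1\leq M\leq N,
\end{equation}
such that for every $a\notin E$:
\begin{enumerate}[\upshape(i)]
\item $ax^2+by^2=(a+b)z^2$ has a solution in distinct $x,y,z\in[Ca]$ with
$\mu_A(x,y,z)\geq\mu(A)^3-\e$;
\item $ax^2+by^2=az^2$ has a solution in distinct $x,y,z\in[Ca]$ with
$\mu_A(x,y,z)\geq1/C$.
\end{enumerate}
\end{theorem}

Letting $\e\to0$ gives parts (i) and (ii) of Theorem~\ref{T:Main}.

\begin{rmk}
These theorems fall short of Conjectures~\ref{C:Rado} and~\ref{C:Ergodic}.
Since the exceptional set depends on the action, they do not show that any single
equation is partition regular. They show that no action, and no coloring, can be
a counterexample for a positive logarithmic proportion of the coefficients $a$.
\end{rmk}

\begin{rmk}
The quantity $\mu(A)^3$ cannot be increased, as one sees from a Bernoulli action.
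Exceptions cannot be avoided in part (ii), because for each individual pair
$(a,b)$ that statement fails for some set of positive measure. Indeed, adapting an
example from \cite{FM}, take the natural extension of the action $t\mapsto n^2t$
on $\R/\Z$, and let $A$ be the lift of a short interval around $1/(2b)$.
\end{rmk}

\begin{rmk}
Averaging over $a$ does not make the Rado condition superfluous. The equation
$ax^2+by^2=4az^2$ has infinitely many solutions for all $a,b$. Fix a prime $p>3b$
and color each integer by its last nonzero digit in base $p$. A monochromatic
solution forces a nonempty subsum of $a+b-4a$ to vanish modulo $p$. This confines
$a$ to at most four residue classes modulo $p$.
\end{rmk}

A set $\Lambda\subset\N$ is \emph{multiplicatively dense} if it has positive upper
density along some F\o lner sequence of $(\N,\times)$.

\begin{corollary}\label{C:Colors}
Let $b\in\N$.
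\begin{enumerate}[\upshape(i)]
\item Given a finite coloring of $\N$, for almost every $a$ and every $c$ such that
$(a,b,c)$ is a Rado triple, equation \eqref{E:conic} has a monochromatic solution
in distinct $x,y,z$.
\item Given a multiplicatively dense set $\Lambda$, for almost every $a$ and for
$c\in\{a,a+b\}$, equation \eqref{E:conic} has a solution in distinct
$x,y,z\in\Lambda$.
\end{enumerate}
\end{corollary}

Thus the squares of a multiplicatively dense set contain a pattern
$\{u,u+d,u+nd\}$, with $d\in\Q_{>0}$, for almost every $n$.

\begin{proof}
The equations are homogeneous, so part (ii) follows from Theorem~\ref{T:Main} and
the correspondence principle for multiplicative densities~\cite{Ber}.

Suppose that (i) fails. Then, for one of the three choices of $c$, it fails on a set
$E$ of values of $a$ with positive upper logarithmic density. Let $\mathcal F$ be the
family of three-element sets that solve at least one of the corresponding equations.
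This family is dilation invariant. By Theorem~\ref{T:Main}, every syndetic set in
every multiplicative action recurs along some member of $\mathcal F$. By the
proposition in the appendix of \cite{FM}, such a family has a monochromatic member
in every finite coloring. This contradicts the choice of $E$.
\end{proof}

\subsection{Proof strategy}
In earlier work the coefficients are fixed and the parameter of the conic is large.
For $a+b=c$ this usually leads to three irreducible quadratic forms. We reverse the
roles of the two and use the solutions
$$
x=a+bm(2-m),\qquad y=(2m-1)a+bm^2,\qquad z=a+bm^2,
$$
with $m$ bounded and $a$ large. These are affine functions of $a$. Even for rotations
by multiplicative functions, their joint distribution involves one-variable
correlations of Elliott type, of arbitrarily high order. Our argument never evaluates
these correlations. It has three steps.

\begin{enumerate}[(i)]
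\item \emph{Creating a second variable.} The measure $\mu_A(x,y,z)$ does not change
when $(a,b)$ is replaced by $(pa,pb)$. Tao's entropy decrement argument~\cite{Tao},
in the form developed by Tao and Ter\"av\"ainen~\cite{TT}, and the Gowers uniformity
of the primes turn this invariance into an identity with a multiple ergodic average
on one side (Proposition~\ref{P:Dilation}). This step follows the approach of
Frantzikinakis and Host~\cite{FH18} to Furstenberg systems of multiplicative
functions.

\item \emph{Decoupling.} In that average the iterates move at speeds that are
polynomials in $m$. The speeds of $x$ and $z$ are cubic, and the speeds of the terms
that describe the exceptional set are quadratic. They satisfy no algebraic relation
of the kind that a nilsystem can detect. So for all large $m$ only periodic
components survive at $x$ and $z$ (Proposition~\ref{P:Decouple}).

\item \emph{Choosing the multiplier.} Since the previous step applies to all large
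$m$ in a progression, we may take $s=2m-1$ to be a random product of boundedly many
primes. A Tur\'an--Kubilius argument then replaces $y$ by $s(a+b)$. We choose the
number of prime factors so that the average of $T_s$ is close in norm to an average
of operators $V^*V$ with $V$ Markov. The bound $\mu(A)^3$ follows by convexity.
\end{enumerate}

The patterns above resemble the patterns $\{x,x+P(y),xy\}$ that Richter and
Tsinas~\cite{RT} found in dense sets. Here we need such a pattern, after a dilation,
at almost every value of the large variable.

\subsection{An open problem}
Our argument uses that $x$ and $z$ have the same leading coefficient in $a$, and that
this coefficient does not depend on $m$. This reflects the degeneration of the conic
to a pair of lines as $a\to\infty$. The first case not covered is a pencil that tends
to $x^2+y^2=2z^2$.

\begin{problem*}
Prove the analogue of Theorem~\ref{T:Uniform}\,(i) for the equations
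$ax^2+(a+1)y^2=(2a+1)z^2$.
\end{problem*}

\subsection{Notational conventions}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $[N]=\N\cap[1,N]$. The set of
primes is $\P$, and $\widehat\Z$ is the profinite completion of $\Z$. The symbol
$\E_{n\in S}$ denotes the average over a finite set $S$. A \emph{system}
$(\Omega,\nu,R)$ is an invertible measure-preserving transformation of a standard
probability space. We write $Rf=f\circ R$, and $\CI_L$ for the $\sigma$-algebra of
$R^L$-invariant sets. Shannon entropy and mutual information are denoted by
$\mathsf H$ and $\mathsf I$. A real polynomial is \emph{irrational} if one of its
coefficients other than the constant term is irrational.

\section{Background and preliminary results}

\subsection{Linear multiple averages}
We use the structure theorem of Host and Kra, together with its multiparameter
version due to Leibman.

\begin{theorem}[\cite{HK,Lei1}]\label{T:HK}
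Let $(\Omega,\nu,R)$ be a system and $k\in\N$. For all $f_1,\dots,f_k\in L^\infty(\nu)$
and all linear forms $\ell_1,\dots,\ell_k\colon\Z^t\to\Z$, the averages
$\E_{\bh\in[H]^t}\prod_iR^{\ell_i(\bh)}f_i$ converge in $L^2(\nu)$. If the system is
ergodic, it has a factor $\mathcal Z$, independent of the forms and the functions,
with the following properties. It is an inverse limit of nilsystems, and when the
forms are distinct and nonzero, the limit is unchanged if each $f_i$ is replaced by
$\E(f_i\mid\mathcal Z)$.
\end{theorem}

We also need Roth's theorem in the uniform form given by the argument of
Varnavides~\cite{Var}. For each $\gamma>0$ there is $r(\gamma)>0$ such that, in every
system,
\begin{equation}\label{E:Roth}
\nu(B)\geq\gamma\quad\Longrightarrow\quad
\lim_{H\to\infty}\E_{h\in[H]}\,\nu(R^{-h}B\cap B\cap R^hB)>r(\gamma).
\end{equation}

\subsection{Equidistribution on nilmanifolds}
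In this subsection $G$ is a connected and simply connected nilpotent Lie group,
possibly trivial, and $\Gamma$ is a lattice in $G$. A \emph{horizontal character} is
a continuous homomorphism $\chi\colon G\to\R$ with $\chi(\Gamma)\subset\Z$. If
$g\colon\Z^t\to G$ is a polynomial map, then $\chi\circ g$ is a real polynomial.

\begin{theorem}[\cite{Lei2}]\label{T:Leibman}
\begin{enumerate}[\upshape(i)]
\item A polynomial orbit $(g(\bh)\Gamma)_{\bh\in\Z^t}$ is equidistributed in $G/\Gamma$
if and only if $\chi\circ g$ is irrational for every horizontal character $\chi\neq0$.
\item Let $(Z,R)$ be a nilsystem, $\omega\in Z$, $f_i\in C(Z)$, and let
$\ell_i\colon\Z^t\to\Z$ be linear forms. Then there are $Q_0\in\N$, an equidistributed
polynomial orbit $(g(\bh)\Gamma)$ in some $G/\Gamma$, and $F\in C(G/\Gamma)$, such that
$\prod_if_i(R^{\ell_i(Q_0\bh)}\omega)=F(g(\bh)\Gamma)$ for all $\bh\in\Z^t$.
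\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.9]{GTnil}}]\label{T:GT}
Let $g\colon\Z^t\to G$ be a polynomial map, $F\in C(G/\Gamma)$, and $\eta>0$. There is
a finite set $\mathcal H$ of nonzero horizontal characters with the following property.
If $\bn,\bv\in\Z^t$ and the polynomial $d\mapsto\chi(g(\bn+d\bv))$ is irrational for
every $\chi\in\mathcal H$, then
$$
\limsup_{D\to\infty}\Big|\E_{d\in[D]}F(g(\bn+d\bv)\Gamma)-\int_{G/\Gamma}F\Big|\leq\eta.
$$
\end{theorem}

To obtain this form of the theorem, note that all restrictions of $g$ to lines are
adapted to one rational filtration of $G$, and approximate $F$ by a Lipschitz function.
A failure of equidistribution on $[D]$ then produces a character $\chi\neq0$ of bounded
size for which $\chi(g(\bn+d\bv))$ has bounded $C^\infty[D]$-norm. The
$C^\infty[D]$-norm of an irrational polynomial tends to infinity with $D$.

\subsection{Averages along primes}
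For $w\in\N$ let
$$
W_w:=\prod_{p\leq w}p,\qquad
\Lambda_w(n):=\frac{\phi(W_w)}{W_w}\,1_\P(W_wn+1)\log(W_wn+1).
$$
By the results of Green, Tao, and Ziegler~\cite{GTlin,GTmob,GTZ}, every Gowers norm of
$\Lambda_w-1$ on $[D]$ tends to zero as $D\to\infty$ and then $w\to\infty$. For fixed
$L\in\N$ the same holds for $\Lambda_w(L\,\cdot)-1$, because $1_{L\Z}$ is an average of
linear phases. The generalized von Neumann inequality for commuting transformations
\cite[Lemma~3.5]{FHK} now gives the following statement.

\begin{theorem}\label{T:Primes}
For every system, all $f_1,\dots,f_k\in L^\infty(\nu)$, and every $L\in\N$,
$$
\lim_{w\to\infty}\ \sup_{r_1,\dots,r_k\in\Z}\ \limsup_{D\to\infty}
\Big|\E_{d\in[D]}\,(\Lambda_w(Ld)-1)\int\prod_{i=1}^kR^{r_id}f_i\,d\nu\Big|=0.
$$
\end{theorem}

\subsection{A decoupling estimate}
A \emph{block} in a system $(\Omega,\nu,R)$ is a finite product
$$
\Pi(\bh)=\prod_iR^{\ell_i(\bh)}f_i,\qquad\bh\in\Z^t,
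$$
where $f_i\in L^\infty(\nu)$ and the $\ell_i\colon\Z^t\to\Z$ are linear forms. For
$Q\in\N$ we let
$$
\Pi^{[Q]}:=\lim_{H\to\infty}\E_{\bh\in[H]^t}\,\Pi(Q\bh),
$$
with the limit taken in $L^2(\nu)$. The next result says that blocks traversed at
unrelated polynomial speeds can be averaged separately. It will be essential that it
holds for all large $m$, and uniformly in the step $W$ and the starting points $\bn_j$.

\begin{proposition}\label{P:Decouple}
For $j\in[J]$, let $\Pi_j(\bh)=\prod_iR^{\ell_{j,i}(\bh)}f_{j,i}$ be a block on
$\Z^{t_j}$, and let $\bv_j\in\Z[m]^{t_j}$. Assume that:
\begin{enumerate}[\upshape(a)]
\item the polynomials $\ell_{j,i}(\bv_j(m))$, over all $i$ and $j$, are distinct and
nonzero;
\item if $P_1,\dots,P_J$ are homogeneous polynomials over $\Q$ of the same degree
$e\geq1$ and $\sum_jP_j(\bv_j(m))$ vanishes identically, then $P_1=\dots=P_J=0$.
\end{enumerate}
Then, with $Q=q!$,
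\begin{equation}\label{E:Decouple}
\lim_{q\to\infty}\limsup_{m\to\infty}\,\sup_{W,\bn_j}
\Big\|\lim_{D\to\infty}\E_{d\in[D]}\prod_{j=1}^J\Pi_j(\bn_j+Wd\,\bv_j(m))
-\prod_{j=1}^J\Pi_j^{[Q]}\Big\|_{L^2(\nu)}=0,
\end{equation}
where the supremum is over $W\in Q\N$ and $\bn_j\in Q\Z^{t_j}$.
\end{proposition}

\begin{proof}
We may assume that $|f_{j,i}|\leq1$.

\smallskip
{\bf Step 1 (Reduction to nilsystems).}
Only countably many $L^2$-limits occur in \eqref{E:Decouple}. Each of them agrees with
the corresponding limit on almost every ergodic component. By Fatou's lemma, we may
therefore assume that the system is ergodic.

By (a), the forms within each block are distinct and nonzero. For large $m$, so are the
integers $\ell_{j,i}(\bv_j(m))$. By Theorem~\ref{T:HK}, we may replace each $f_{j,i}$ by
$\E(f_{j,i}\mid\mathcal Z)$ in both terms of \eqref{E:Decouple}. Changing the functions
by $\eta$ in $L^2(\nu)$, while keeping them $1$-bounded, changes both terms by $O(\eta)$,
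uniformly in $Q,m,W,\bn_j$. So we may assume that the system is a nilsystem and that the
$f_{j,i}$ are continuous. All limits then exist pointwise~\cite{Lei2}. By Fatou's lemma
again, it suffices to prove \eqref{E:Decouple} with the norm replaced by the absolute
value at a fixed point $\omega$.

\smallskip
{\bf Step 2 (Equidistribution).}
Theorem~\ref{T:Leibman} gives $Q_0\in\N$ and equidistributed polynomial orbits with
$$
\Pi_j(Q_0\bh)(\omega)=F_j(g_j(\bh)\Gamma_j),\qquad j\in[J].
$$
The criterion in Theorem~\ref{T:Leibman}\,(i) is preserved when $\bh$ is replaced by a
positive integer multiple. This allows us to take the same $Q_0$ for all $j$, and it
shows that $\Pi_j^{[Q]}(\omega)=\int F_j$ whenever $Q_0\mid Q$. Fix such a $Q$.

Let $G/\Gamma=\prod_jG_j/\Gamma_j$, let $g(\bh_1,\dots,\bh_J)=(g_j(\bh_j))_j$, and let
$\bv=(\bv_1,\dots,\bv_J)$. We apply Theorem~\ref{T:GT} to $F_1\otimes\dots\otimes F_J$.
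It then suffices to prove the following claim. For each horizontal character $\chi\neq0$
and all large $m$, the polynomial
\begin{equation}\label{E:line}
d\mapsto\chi\big(g(\bn+W'd\,\bv(m))\big)
\end{equation}
is irrational for every integer vector $\bn$ and every $W'\in\N$.

The polynomial $\chi\circ g$ is a sum of polynomials in the separate variables $\bh_j$,
and at least one of them is irrational. Choose a $\Q$-linear map $\pi\colon\R\to\Q$ that
vanishes on $\Q$ but not on some nonconstant coefficient of $\chi\circ g$. Applying $\pi$
to the coefficients gives a rational polynomial of some degree $e\geq1$. Its homogeneous
part of degree $e$ has the form $\sum_jP_j(\bh_j)$, with not all $P_j$ zero. The
coefficient of $d^e$ in \eqref{E:line} is mapped by $\pi$ to
$$
(W')^e\sum_{j=1}^JP_j(\bv_j(m)).
$$
By (b), this is nonzero outside a finite set of $m$, which does not depend on $\bn$ or
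$W'$. For the remaining $m$ the coefficient of $d^e$ is irrational, as claimed.
\end{proof}

\section{The limit system}\label{S:Limit}

Fix $b\in\N$. We use the following solutions of \eqref{E:conic}, where $m\geq2$:
\begin{align}
x_m&=a+bm(2-m),& y_m&=(2m-1)a+bm^2,& z_m&=a+bm^2 &&(c=a+b),\label{E:Par1}\\
x_m&=a-bm^2,& y_m&=2ma,& z_m&=a+bm^2 &&(c=a).\label{E:Par2}
\end{align}
In the first case, both $a(z_m^2-x_m^2)$ and $b(y_m^2-z_m^2)$ equal
$4abm(m-1)(a+bm)$. In the second, both $a(z_m^2-x_m^2)$ and $by_m^2$ equal $4a^2bm^2$.
For fixed $m$ and large $a$, we have $0<x_m<z_m<y_m\leq2ma$ in both cases.

\subsection{Construction of the system}
It suffices to prove \eqref{E:small} separately for the exceptional sets of parts (i)
and (ii) of Theorem~\ref{T:Uniform}. Suppose that one of these statements is false for
some $b,\delta,\e$. Then for each $k\in\N$ there are an action $(X_k,\mu_k,T_{k,n})$, a
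set $A_k$ with $\mu_k(A_k)\geq\delta$, and an interval $[M_k,N_k]$, such that
\eqref{E:small} fails with $C=k$ for the corresponding exceptional set $E_k$. This forces
$N_k/M_k\to\infty$.

Let $a$ be a random integer in $[M_k,N_k]$, chosen with probability proportional to $1/a$,
and write $\E_k$ for the expectation. The event $a\in E_k$ has probability at least $\e$.
For fixed $s\in\N$ and $j\in\Z$, uniformly over $1$-bounded functions $\varphi$ on $\Z$,
we have
\begin{equation}\label{E:Affine}
\E_k\,\varphi(sa+j)=\E_k\,s1_{a\equiv j\ (\mathrm{mod}\ s)}\,\varphi(a)+o_{k\to\infty}(1).
\end{equation}

Consider the compact metrizable space
$$
\Omega:=\{0,1\}^{\N_0\times\Q_{>0}\times\Q}\times\widehat\Z,
$$
with coordinates $\xi^i_{\lambda,\theta}$ and $\rho$. Let $\omega_0,\omega_1,\dots$ be
points of $X_k$ with law $\mu_k$, independent of each other and of $a$. Let $\nu_k$ be the
law of the point of $\Omega$ given by
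$$
\xi^i_{\lambda,\theta}=1_{A_k}\big(T_{k,\lambda(a+\theta)}\,\omega_i\big),\qquad\rho=a.
$$
We set $\xi^i_{\lambda,\theta}=0$ if $a+\theta\leq0$; for fixed $\theta$ this event has
probability $o(1)$. After passing to a subsequence, $\nu_k$ converges weakly to a measure
$\nu$, and $\mu_k(A_k)$ converges to some $\alpha\geq\delta$. We abbreviate
$\xi_{\lambda,\theta}:=\xi^0_{\lambda,\theta}$. The copies $i\geq1$ serve only to describe
the exceptional set.

Define homeomorphisms $R$ and $S_s$, $s\in\Q_{>0}$, of $\Omega$ by
$$
R\,\xi^i_{\lambda,\theta}=\xi^i_{\lambda,\theta+1},\qquad R\rho=\rho+1,\qquad
S_s\,\xi_{\lambda,\theta}=\xi_{s\lambda,\theta},
$$
where $S_s$ fixes $\rho$ and all coordinates with $i\geq1$. These maps commute, and they
preserve $\nu$. For $R$ this is \eqref{E:Affine} with $s=j=1$, and for $S_s$ it follows
from the invariance of $\mu_k$. In particular, $\rho$ is distributed according to Haar
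measure.

Let $\CT$ be the $\sigma$-algebra generated by the coordinates with $i\geq1$. It is
preserved by $R$, and $\CT$-measurable functions are fixed by every $S_s$. Since $\omega_0$
is independent of $a,\omega_1,\omega_2,\dots$, we have
\begin{equation}\label{E:Mean}
\E(\xi_{\lambda,\theta}\mid\CT)=\alpha\qquad\text{for all }\lambda,\theta.
\end{equation}

A \emph{cylinder function} is a function of finitely many coordinates
$\xi^i_{\lambda,\theta}$. A \emph{test function} is a cylinder function with values in
$[0,1]$ that involves only copies $i\geq1$. The solutions \eqref{E:Par1} and
\eqref{E:Par2} correspond, respectively, to
\begin{align}
\Theta_m&:=\xi_{1,\,bm(2-m)}\cdot\xi_{2m-1,\,bm^2/(2m-1)}\cdot\xi_{1,\,bm^2},\label{E:Theta1}\\
\Theta_m&:=\xi_{1,\,-bm^2}\cdot\xi_{2m,\,0}\cdot\xi_{1,\,bm^2}.\label{E:Theta2}
\end{align}
We will prove the following two estimates.

\begin{proposition}\label{P:ac}
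Let $\Theta_m$ be as in \eqref{E:Theta2}. For each $\beta>0$ there is $c_0>0$ such that
$\sup_{m\geq2}\int\Psi\,\Theta_m\,d\nu\geq c_0$ for every test function $\Psi$ with
$\int\Psi\,d\nu\geq\beta$.
\end{proposition}

\begin{proposition}\label{P:abc}
Let $\Theta_m$ be as in \eqref{E:Theta1}. Then
$\sup_{m\geq2}\int\Psi\,\Theta_m\,d\nu\geq\alpha^3\int\Psi\,d\nu$ for every test function
$\Psi$.
\end{proposition}

\begin{proof}[Proof that Propositions~\ref{P:ac} and~\ref{P:abc} imply
Theorem~\ref{T:Uniform}]
Let $\Theta_m^i$ be the analogue of $\Theta_m$ in the $i$th copy. At stage $k$, let
$\varphi_{k,m}(a)$ be its conditional expectation given $a$. For large $a$, this is the
measure of the triple intersection of $A_k$ along $(x_m,y_m,z_m)$. Given $a$, the
$\Theta^i_m$ are independent. Hence $\E_{i\in[I]}\Theta_m^i$ is within $I^{-1/2}$ of
$\varphi_{k,m}(a)$ in $L^2$, for every $k$.

It follows that $\E_{i\in[I]}\Theta_m^i$ converges in $L^2(\nu)$ to a $\CT$-measurable
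function $\Phi_m$, and that $(\varphi_{k,m}(a))_m$ converges to $(\Phi_m)_m$ in
finite-dimensional distributions. The measure $\nu$ is invariant under permutations of the
copies, so $\Phi_m=\E(\Theta_m\mid\CT)$.

For fixed $m$, the solution $(x_m,y_m,z_m)$ is admissible in Theorem~\ref{T:Uniform} with
$C=k$ once $k$ and $a$ are large. Applying the portmanteau theorem to closed sets, we obtain
a set $\mathcal E\in\CT$ with $\nu(\mathcal E)\geq\e$ on which, for all $m\geq2$,
$$
\Phi_m\leq\alpha^3-\e\quad\text{in case (i)},\qquad\Phi_m=0\quad\text{in case (ii)}.
$$
Thus $\int_{\mathcal E}\Theta_m\,d\nu$ is at most $(\alpha^3-\e)\nu(\mathcal E)$ in case (i),
and is zero in case (ii). But $1_{\mathcal E}$ is an $L^1(\nu)$-limit of test functions. This
contradicts Proposition~\ref{P:abc} in case (i) and Proposition~\ref{P:ac} in case (ii).
\end{proof}

\subsection{The dilation identity}
For a cylinder function $\Psi$ and $d\in\Z$, let $\Psi^{(d)}$ be the function obtained by
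substituting $\xi^i_{\lambda,d\theta}$ for each $\xi^i_{\lambda,\theta}$. This operation
respects sums, products, and pointwise bounds. A \emph{denominator} of $\Psi$ is an integer
$\kappa\in\N$ such that $\kappa\theta\in\Z$ for all $\theta$ that occur in $\Psi$.

Every cylinder function is a linear combination of \emph{monomials} $\prod_i\psi_i$. Here
$\psi_i$ is a product of coordinates with the same last index $\theta_i$, and the $\theta_i$
are distinct. If $\kappa$ is a denominator and $\kappa\mid t$, then
\begin{equation}\label{E:Monomial}
\Big(\prod_i\psi_i\Big)^{(t+1)}=\prod_iR^{t\theta_i}\psi_i.
\end{equation}
The proof of the next identity adapts arguments from \cite{Tao,TT,FH18}.

\begin{proposition}\label{P:Dilation}
If $\Psi$ is a cylinder function and $L$ is a denominator of $\Psi$, then
$$
\int\Psi\,d\nu=\lim_{w\to\infty}\lim_{D\to\infty}\E_{d\in[D]}\int\Psi^{(LW_wd+1)}\,d\nu.
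$$
\end{proposition}

\begin{proof}
We may assume that $|\Psi|\leq1$. Let $p$ be a prime. The value of $\Psi^{(p)}$ at the data
$(pa,(\omega_i))$ equals the value of $\Psi$ at $(a,(T_{k,p}\omega_i))$. Hence
\eqref{E:Affine} and the $R$-invariance of $\nu$ give
\begin{equation}\label{E:Exact}
\int\Psi\,d\nu=\int p1_{p\mid\rho}\,\Psi^{(p)}\,d\nu
=\int\sum_{h=1}^p1_{p\mid\rho+h}\,R^h\Psi^{(p)}\,d\nu.
\end{equation}

\smallskip
{\bf Step 1 (Entropy decrement).}
Let $Z$ be the finite tuple of coordinates $\xi^i_{\lambda,\theta}$ such that $(i,\lambda)$
occurs in $\Psi$ and $\theta\in\{0,1/L,\dots,(L-1)/L\}$. For $j\in\N_0$ put
$$
\CP_j:=\P\cap(2^j,2^{j+1}],\qquad Y_j:=(\rho\bmod p)_{p\in\CP_j},\qquad
Z_j:=(R^hZ)_{-K2^j\leq h<K2^j}.
$$
We choose $K\in\N$, depending only on $\Psi$, so that $R^h\Psi^{(p)}$ is a function of $Z_j$
whenever $p\in\CP_j$ and $h\in[p]$.

The tuple $Z_{j+1}$ consists of two translates of $Z_j$, and $R$ preserves the partition
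generated by $Y_0,\dots,Y_j$. Therefore
$$
\tfrac12\,\mathsf H(Z_{j+1}\mid Y_0,\dots,Y_j)\leq
\mathsf H(Z_j\mid Y_0,\dots,Y_{j-1})-\mathsf I(Z_j;Y_j\mid Y_0,\dots,Y_{j-1}).
$$
The residues of $\rho$ modulo distinct primes are independent, so the mutual information here
is at least $\sum_{p\in\CP_j}\mathsf I(Z_j;\rho\bmod p)$. Dividing by $2^j$ and telescoping,
we get
$$
\sum_{j\geq0}2^{-j}\sum_{p\in\CP_j}\mathsf I(Z_j;\rho\bmod p)<\infty.
$$
Since $|\CP_j|\asymp2^j/j$ for $j\geq1$, there is an infinite set $\mathcal J\subset\N$ along
which $\E_{p\in\CP_j}\mathsf I(Z_j;\rho\bmod p)\to0$.

The last integrand in \eqref{E:Exact} is a $1$-bounded function of $Z_j$ and $\rho\bmod p$. If
these two variables were independent, its integral would be $\int\Psi^{(p)}d\nu$. By Pinsker's
inequality, the error is at most $(2\,\mathsf I(Z_j;\rho\bmod p))^{1/2}$. Thus
\begin{equation}\label{E:Entropy}
\lim_{j\to\infty,\ j\in\mathcal J}\E_{p\in\CP_j}
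\Big|\int\Psi^{(p)}\,d\nu-\int\Psi\,d\nu\Big|=0.
\end{equation}

\smallskip
{\bf Step 2 (From primes to integers).}
Let $c_w(d):=\int\Psi^{(LW_wd+1)}d\nu-\int\Psi\,d\nu$. By \eqref{E:Monomial}, this is a linear
combination of sequences $\int\prod_iR^{r_id}f_i\,d\nu$ in which only the integers $r_i$ depend
on $w$. Its Ces\`aro limit $\bar c_w$ exists by Theorem~\ref{T:HK}. Put
$D_j=\lfloor2^j/(LW_w)\rfloor$. For fixed $w$, \eqref{E:Entropy} gives
$$
\lim_{j\to\infty,\ j\in\mathcal J}\E_{D_j<d\leq2D_j}\,\Lambda_w(Ld)\,|c_w(d)|=0.
$$
Since $\E_{D<d\leq2D}=2\,\E_{d\in[2D]}-\E_{d\in[D]}$, we deduce that
$$
|\bar c_w|\leq3\limsup_{D\to\infty}\big|\E_{d\in[D]}(\Lambda_w(Ld)-1)\,c_w(d)\big|.
$$
The right-hand side tends to zero as $w\to\infty$, by Theorem~\ref{T:Primes}.
\end{proof}

\section{Proof of the main theorem when $a=c$ or $b=c$}

\subsection{The case $a=c$}
This case shows, in a simple setting, how Propositions~\ref{P:Decouple} and~\ref{P:Dilation}
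fit together.

\begin{proof}[Proof of Proposition~\ref{P:ac}]
Put $\gamma=\alpha\beta/8$, let $r=r(\gamma)$ be as in \eqref{E:Roth}, and let
$\eta=\min\{\beta/2,r\gamma^2\}$. Let $\kappa$ be a denominator of $\Psi$, and write
$g=\xi_{1,0}$.

\smallskip
{\bf Step 1 (Decoupling).}
Define
$$
\Pi_1(h)=R^{-\kappa h}g\cdot R^{\kappa h}g,\quad v_1=bm^2,\qquad
\Pi_2(h)=\Psi^{(\kappa h+1)},\quad v_2=1.
$$
If $\kappa\mid m$, then for all $W,d\in\N$ we have
$$
(\Psi\Theta_m)^{(\kappa Wd+1)}
=\Pi_1\big(bm^2/\kappa+Wd\,v_1\big)\cdot\Pi_2(Wd\,v_2)\cdot S_{2m}g.
$$
Suppose first that $\Psi$ is a monomial. By \eqref{E:Monomial}, $\Pi_2$ is a block with forms
$\kappa\theta_ih$, $\theta_i\neq0$, times a bounded function that does not depend on $h$.
Conditions (a) and (b) of Proposition~\ref{P:Decouple} are immediate, so \eqref{E:Decouple}
holds. By linearity it holds for our $\Psi$, and it also holds with $g$ replaced by $1$.

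Apply Proposition~\ref{P:Dilation} with $L=\kappa Q$, and \eqref{E:Decouple} with $W=QW_w$. We
find $Q$ and $m_0\geq2$ such that, for all $m\geq m_0$ divisible by $\kappa Q$,
\begin{equation}\label{E:ac1}
\Big|\int\Psi\,\Theta_m\,d\nu-\int\Psi_Q\,K_Q\,S_{2m}g\,d\nu\Big|\leq\eta,\qquad
\Big|\int\Psi\,d\nu-\int\Psi_Q\,d\nu\Big|\leq\eta.
\end{equation}
Here $K_Q=\Pi_1^{[Q]}$ and $\Psi_Q=\Pi_2^{[Q]}$. Both take values in $[0,1]$, and $\Psi_Q$ is
$\CT$-measurable.

Take $m=\kappa Qm_0n$ and average over $n$ in a F\o lner sequence of $(\N,\times)$. By the mean
ergodic theorem, the averages of $S_{2m}g$ converge to the conditional expectation $\bar g$ of
$g$ on the sets invariant under all $S_s$. Hence
\begin{equation}\label{E:ac2}
\sup_m\int\Psi\,\Theta_m\,d\nu\geq\int\Psi_Q\,K_Q\,\bar g\,d\nu-\eta.
\end{equation}

\smallskip
{\bf Step 2 (Positivity).}
The set $B=\{g=1,\ K_Q\leq r\}$ satisfies
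$$
\lim_{H\to\infty}\E_{h\in[H]}\,\nu(R^{-\kappa Qh}B\cap B\cap R^{\kappa Qh}B)
\leq\int_BK_Q\,d\nu\leq r.
$$
So $\nu(B)<\gamma$, by \eqref{E:Roth} applied to $R^{\kappa Q}$. The set
$B'=\{g=1,\ \bar g\leq\gamma\}$ has measure $\int_{\bar g\leq\gamma}\bar g\,d\nu\leq\gamma$. By
\eqref{E:Mean} and \eqref{E:ac1},
$$
\int\Psi_Q\,g\,d\nu=\alpha\int\Psi_Q\,d\nu\geq4\gamma.
$$
Restricting the integral in \eqref{E:ac2} to $\{g=1\}\setminus(B\cup B')$, we see that it is at
least $2r\gamma^2$. The proposition follows with $c_0=r\gamma^2$.
\end{proof}

\subsection{The case $b=c$}

\begin{proof}[Proof of Theorem~\ref{T:Main}\,(iii)]
Suppose that $X=\bigcup_{j=1}^kT_j^{-1}A$. For $\omega\in X$ put
$\Lambda_\omega=\{n\in\N\colon T_n\omega\in A\}$. Let $B_\omega$ be the set of
$a\in\Lambda_\omega$ for which there is no $m\in\N$ with
$$
a\pm b(jm)^2\in\Lambda_\omega\qquad\text{for all }j\in[k].
$$
By the theorem of Bergelson and Leibman~\cite{BL}, a set of positive upper density contains a
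configuration $\{a,\ a\pm b(jm)^2\colon j\in[k]\}$. So $B_\omega$ has density zero for every
$\omega$.

Let $a\in\Lambda_\omega\setminus B_\omega$, and choose $m$ as above. Since $A$ is syndetic,
$2bjm\in\Lambda_\omega$ for some $j\in[k]$. With $n=jm$, the numbers
$$
x=2bn,\qquad y=a-bn^2,\qquad z=a+bn^2
$$
lie in $\Lambda_\omega$ and satisfy $ax^2+by^2=bz^2$. They are distinct unless $a$ belongs to the
set $E_0=\{bn(2\pm n)\colon n\in\N\}$, which has density zero.

Let $E$ be the set of $a\notin E_0$ for which the conclusion fails. There are countably many
choices of $n$, so for $a\in E$ we have $\mu\{\omega\colon a\in B_\omega\}=\mu(A)$. By bounded
convergence,
$$
\mu(A)\,\frac{|E\cap[N]|}N\leq\int\frac{|B_\omega\cap[N]|}N\,d\mu(\omega)\longrightarrow0.
\qedhere
$$
\end{proof}

\section{Proof of the main theorem when $a+b=c$}

Throughout this section we write $s=2m-1$, and
$$
g:=\xi_{1,b},\qquad \Upsilon_m:=\xi_{s,\,bm^2/s}.
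$$
Thus $\Upsilon_m$ corresponds to $y_m=sa+bm^2$, and $S_sg$ corresponds to $s(a+b)$.

\subsection{Reduction to periodic components}

\begin{lemma}\label{L:Periodic}
Let $\Psi$ be a test function and $\eta>0$. There are $L\in\N$, $m_0\geq2$, and an
$R^L$-invariant, $\CT$-measurable function $\Psi_*\colon\Omega\to[0,1]$ with the following
property. If $G=\E(g\mid\CI_L)$, then for all $m\geq m_0$ with $m\equiv1\pmod L$,
$$
\Big|\int\Psi\,\Theta_m\,d\nu-\int\Psi_*\,G^2\,\Upsilon_m\,d\nu\Big|\leq\eta,\qquad
\Big|\int\Psi\,d\nu-\int\Psi_*\,d\nu\Big|\leq\eta.
$$
\end{lemma}

\begin{proof}
Let $\kappa$ be a denominator of $\Psi$, and define
\begin{gather*}
\Pi_1(h)=\Pi_2(h)=R^{\kappa h}g,\qquad
\Pi_3(h_1,h_2)=R^{\kappa h_1}\Psi^{(\kappa h_2+1)},\\
v_1=-2bm(m-1)^2,\qquad v_2=2bm^2(m-1),\qquad\bv_3=(-bm^2,\ 2m-1).
\end{gather*}
We first check the hypotheses of Proposition~\ref{P:Decouple} when $\Psi$ is a monomial. By
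\eqref{E:Monomial}, $\Pi_3$ is then a block with forms $\kappa(h_1+\theta_ih_2)$. The
polynomials $\kappa v_1$, $\kappa v_2$, and $\kappa((2m-1)\theta_i-bm^2)$ are distinct and
nonzero, which is (a).

For (b), suppose that $c_1v_1^e+c_2v_2^e+P(\bv_3)=0$, with $P$ homogeneous of degree $e\geq1$.
This says that
$$
(2bm(m-1))^e\,\big(c_1(1-m)^e+c_2m^e\big)=-P(-bm^2,2m-1).
$$
The right-hand side has degree at most $2e$, so $c_1(1-m)^e+c_2m^e$ is a constant $\gamma$.
Setting $m=0$, $1$, and $\frac12$ gives $c_1=c_2=\gamma$ and $2^{1-e}\gamma=\gamma$. Hence
$\gamma=0$ if $e\geq2$. If $e=1$, then $\gamma=0$ because $m(m-1)$, $m^2$, and $2m-1$ are
linearly independent. So $c_1=c_2=0$. The ratio $m^2/(2m-1)$ takes infinitely many values, so
$P=0$ as well. By linearity, \eqref{E:Decouple} holds for our $\Psi$, and it also holds with $g$
replaced by $1$.

Now let $Q\in\N$, $m\equiv1\pmod{\kappa Q}$, and $W\in Q\N$. Put $t=\kappa sWd$. We have
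$$
(\Psi\Theta_m)^{(t+1)}=\Psi^{(t+1)}\cdot R^{tbm(2-m)-b(m-1)^2}g
\cdot R^{tbm^2+b(m^2-1)}g\cdot R^{tbm^2/s}\Upsilon_m.
$$
We compose with $R^{-tbm^2/s}$ and use the identities
$$
sbm(2-m)-bm^2=v_1,\qquad sbm^2-bm^2=v_2.
$$
This gives
$$
\int(\Psi\Theta_m)^{(t+1)}\,d\nu=
\int\Pi_1(n_1+Wd\,v_1)\,\Pi_2(n_2+Wd\,v_2)\,\Pi_3(Wd\,\bv_3)\,\Upsilon_m\,d\nu,
$$
where $n_1=-b(m-1)^2/\kappa$ and $n_2=b(m^2-1)/\kappa$ are multiples of $Q$.

Take $W=QW_w$, average over $d$, and let $w\to\infty$. Since $\kappa sQ$ is a denominator of
$\Psi\Theta_m$, the left-hand side tends to $\int\Psi\,\Theta_m\,d\nu$ by
Proposition~\ref{P:Dilation}. On the right-hand side, $\Upsilon_m$ is $1$-bounded and does not
depend on $d$. So, by \eqref{E:Decouple}, if $Q$ is a large factorial and $m$ is large, then for
every $w$ the limit of the averages is within $\eta$ of
$\int\Pi_1^{[Q]}\,\Pi_2^{[Q]}\,\Pi_3^{[Q]}\,\Upsilon_m\,d\nu$.

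Put $L=\kappa Q$ and
$$
\Psi_*:=\Pi_3^{[Q]}=\lim_{H\to\infty}\E_{h_1,h_2\in[H]}R^{Lh_1}\Psi^{(Lh_2+1)}.
$$
This function has the stated properties, and $\Pi_1^{[Q]}=\Pi_2^{[Q]}=G$. This proves the first
estimate. The second follows from the same argument with $g$ and $\Upsilon_m$ replaced by $1$.
\end{proof}

\subsection{Changing the residue class}
The integers $y_m$ and $s(a+b)$ are at bounded distance from each other, but in general they lie
in different residue classes modulo $s$. The next lemma shows that this does not matter on
average over $s$. It is a variant of Elliott's dual form of the Tur\'an--Kubilius
inequality~\cite{Ell}, with the variance expressed through greatest common divisors as in the
work of Bergelson and Richter~\cite{BR}.

\begin{lemma}\label{L:Sampling}
Let $L\in\N$. Let $s,s'$ be independent and identically distributed random positive integers
that take finitely many values, all congruent to $1$ modulo $2L$. Put $m=(s+1)/2$. Then
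$$
\E_s\,\big\|\E(\Upsilon_m-S_sg\mid\CI_L)\big\|_{L^1(\nu)}
\leq2\big(\E_{s,s'}\gcd(s,s')-1\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
For $j\in\Z$ let $\zeta_{s,j}=\xi_{s,j/s}$, which corresponds to the integer $sa+j$. Then
$$
\Upsilon_m=\zeta_{s,bm^2},\qquad S_sg=\zeta_{s,bs},\qquad R\,\zeta_{s,j}=\zeta_{s,j+s}.
$$
Let $g_0=\xi_{1,0}$ and $f=g_0-\E(g_0\mid\CI_L)$. By \eqref{E:Affine}, the law of
$(\zeta_{s,j+n})_{n\in\Z}$ under $\nu$ equals the law of $(R^ng_0)_{n\in\Z}$ under the measure
$s1_{\rho\equiv j\ (\mathrm{mod}\ s)}\,\nu$. By the mean ergodic theorem, the limit
$\bar\zeta_{s,j}=\lim_{H\to\infty}\E_{h\in[H]}\,\zeta_{s,j+Lh}$ therefore exists in $L^2(\nu)$,
and
\begin{equation}\label{E:Transfer}
\big\|\E(\zeta_{s,j}\mid\CI_L)-\bar\zeta_{s,j}\big\|_{L^1(\nu)}
=\int s1_{\rho\equiv j\ (\mathrm{mod}\ s)}\,\big|\E(f\mid\CI_{sL})\big|\,d\nu.
\end{equation}
The function $\bar\zeta_{s,j}$ depends on $j$ only modulo $L$, and $bm^2\equiv bs\pmod L$. So it
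suffices to bound the expectation of \eqref{E:Transfer} by $(\E_{s,s'}\gcd(s,s')-1)^{1/2}$ for
each of the two choices $j=bm^2$ and $j=bs$.

Fix one of these choices. Let $B_s=\{\rho\equiv j\pmod s\}$ and $e_s=s1_{B_s}-1$. Since $s$ is
odd and $4m^2\equiv1\pmod s$, we have $B_s=\{s\mid4\rho-b\}$ for the first choice, and
$B_s=\{s\mid\rho\}$ for the second. In either case, $B_s\cap B_{s'}$ is a single residue class
modulo $\operatorname{lcm}(s,s')$. As $L$ is coprime to $ss'$, we get
\begin{equation}\label{E:gcd}
\E(e_se_{s'}\mid\CI_L)=\gcd(s,s')-1.
\end{equation}
Define
$$
u_s:=\sum_{i=0}^{s-1}R^{Li}\big(1_{B_s}\operatorname{sgn}\E(f\mid\CI_{sL})\big).
$$
The summands are $R^{sL}$-invariant and have disjoint supports. So $u_s$ is $R^L$-invariant, is
bounded by $1$, and equals $\operatorname{sgn}\E(f\mid\CI_{sL})$ on $B_s$. Since
$\int u_sf\,d\nu=0$, the right-hand side of \eqref{E:Transfer} equals
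$$
\int s1_{B_s}u_s\,f\,d\nu=\int e_su_s\,f\,d\nu.
$$
By the Cauchy--Schwarz inequality, its expectation over $s$ is at most
$\|\E_s\,e_su_s\|_{L^2(\nu)}$. By \eqref{E:gcd}, the square of this norm is at most
$\E_{s,s'}\gcd(s,s')-1$.
\end{proof}

\subsection{Finishing the argument}

\begin{proof}[Proof of Proposition~\ref{P:abc}]
Let $\eta>0$, and take $L,m_0,\Psi_*,G$ from Lemma~\ref{L:Periodic}.

\smallskip
{\bf Step 1 (Choice of the multiplier).}
Fix an integer $I\geq8/\eta$. By Dirichlet's theorem, there is a finite set $\CP$ of primes
$p\geq2m_0$ with $p\equiv1\pmod{2L}$ such that $\Sigma:=\sum_{p\in\CP}1/p$ satisfies
$$
(1+1/\Sigma)^{4^I}\leq1+\eta^2.
$$
Choose $i\in[I]$ uniformly, and then $k\in[2^i]$ uniformly. Let $s=p_1\cdots p_k$, where the
$p_l$ are independent and each takes the value $p\in\CP$ with probability $1/(p\Sigma)$. Then
$m=(s+1)/2$ always satisfies $m\geq m_0$ and $m\equiv1\pmod L$.

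Let $s'=p_1'\cdots p'_{k'}$ be an independent copy of $s$. We have
$$
\gcd(s,s')\leq\sum_{\mathcal M}\ \prod_{(l,l')\in\mathcal M}p_l\,1_{p_l=p'_{l'}},
$$
where $\mathcal M$ runs over the partial matchings between $[k]$ and $[k']$. Given $k$ and $k'$,
the term indexed by $\mathcal M$ has expectation $\Sigma^{-|\mathcal M|}$. Since $kk'\leq4^I$, it
follows that $\E_{s,s'}\gcd(s,s')\leq1+\eta^2$.

The function $\Psi_*G^2$ is $1$-bounded and $\CI_L$-measurable, and
$\E(S_sg\mid\CI_L)=S_sG$. Lemmas~\ref{L:Periodic} and~\ref{L:Sampling} therefore give
\begin{equation}\label{E:Final1}
\E_s\int\Psi\,\Theta_m\,d\nu\geq\int\Psi_*\,G^2\cdot\E_s\,S_sG\,d\nu-3\eta.
\end{equation}

\smallskip
{\bf Step 2 (The averaging operator is almost positive).}
Let
$$
U:=\frac1\Sigma\sum_{p\in\CP}\frac{S_p}p,\qquad V_i:=\E_{k\in[2^i]}U^k,
$$
so that $\E_s\,S_s=\E_{i\in[I]}V_i$. The operator $U$ is a normal contraction on $L^2(\nu)$. For
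$|z|\leq1$ with $z\neq1$, the average $a_K(z)=\E_{k\in[K]}z^k$ satisfies
$$
|a_K(z)|\leq\min\Big\{1,\frac2{K|1-z|}\Big\},\qquad|1-a_K(z)|\leq\min\{2,K|1-z|\}.
$$
Hence
$$
\sum_{i\geq1}\big|a_{2^i}(z)-|a_{2^i}(z)|^2\big|
\leq\sum_{i\geq1}\min\Big\{2^i|1-z|,\frac4{2^i|1-z|}\Big\}\leq8,
$$
and the left-hand side vanishes at $z=1$. By the spectral theorem,
\begin{equation}\label{E:Final2}
\big\|\E_{i\in[I]}V_i-\E_{i\in[I]}V_i^*V_i\big\|\leq8/I\leq\eta.
\end{equation}

\smallskip
{\bf Step 3 (Convexity).}
Each $V_i$ is a convex combination of the operators $S_s$, and these fix $\Psi_*$. Therefore
$$
V_i(\Psi_*G^2)=\Psi_*\,V_i(G^2)\geq\Psi_*\,(V_iG)^2.
$$
The function $V_iG$ is an $L^2(\nu)$-limit of convex combinations of the coordinates
$\xi_{\lambda,\theta}$. So it is nonnegative, and $\E(V_iG\mid\CT)=\alpha$ by \eqref{E:Mean}.
Since $\Psi_*$ is $\CT$-measurable, Jensen's inequality gives
$$
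\int\Psi_*G^2\cdot V_i^*V_iG\,d\nu=\int V_i(\Psi_*G^2)\cdot V_iG\,d\nu
\geq\int\Psi_*\,(V_iG)^3\,d\nu\geq\alpha^3\int\Psi_*\,d\nu.
$$
Combining this with \eqref{E:Final1}, \eqref{E:Final2}, and the second estimate of
Lemma~\ref{L:Periodic}, we obtain
$$
\sup_{m\geq2}\int\Psi\,\Theta_m\,d\nu\geq\alpha^3\int\Psi\,d\nu-5\eta.
$$
Since $\eta>0$ is arbitrary, the proposition follows. This completes the proofs of
Theorems~\ref{T:Main} and~\ref{T:Uniform}.
\end{proof}

\end{document}
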